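# The first critical field of a pinned superconductor, without vortex balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Díaz-Vera and Román determined the first critical field of the two-dimensional Ginzburg–Landau energy with pinning, up to an error $O(\log|\log\varepsilon|)$. Their proof uses a weighted vortex-ball construction and the Jacobian estimate. We give a short proof that uses neither. The vorticity inside a circle is almost an integer multiple of $2\pi$, so it is essentially controlled by its square. Plancherel's theorem bounds the average of this square over all circles, with the sharp constant.

## 1. Statement and background

Let $\Omega\subset\mathbb R^2$ be smooth, bounded and simply connected. Fix $b\in(0,1)$, and let $a=a_\varepsilon:\Omega\to[b,1]$ be measurable. For an applied field $h>0$ and $(v,\mathbf A)\in H^1(\Omega;\mathbb C)\times H^1(\Omega;\mathbb R^2)$, set
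$$
GL(v,\mathbf A)=\frac12\int_\Omega|\nabla_{\mathbf A}v|^2+\frac{(a-|v|^2)^2}{2\varepsilon^2}+(\operatorname{curl}\mathbf A-h)^2,
\qquad \nabla_{\mathbf A}=\nabla-i\mathbf A .
$$
Let $\rho$ be the positive minimizer of $E_0(v)=\frac12\int_\Omega|\nabla v|^2+(a-|v|^2)^2/(2\varepsilon^2)$. It solves
$$
-\Delta\rho=\varepsilon^{-2}\rho(a-\rho^2)\ \text{ in }\Omega,\qquad \partial_\nu\rho=0\ \text{ on }\partial\Omega. \tag{1}
$$
Let $\xi\in H^1_0(\Omega)$, extended by zero to $\mathbb R^2$, solve
$$
-\operatorname{div}(\rho^{-2}\nabla\xi)+\xi=1\ \text{ in }\Omega. \tag{2}
$$
The maximum principle gives $b\le\rho^2\le1$ and $0\le\xi\le1$. With $\nabla^\perp=(-\partial_2,\partial_1)$, put
$$
A^0=-\rho^{-2}\nabla^\perp\xi,\qquad \Psi=\max_{\overline\Omega}\frac{\xi}{\rho^2},\qquad L=|\log\varepsilon|,\qquad H=\frac{L}{2\Psi}.
$$
Write every configuration as $(v,\mathbf A)=(\rho u,\,A+hA^0)$. With $\langle z,z'\rangle=\operatorname{Re}(\bar zz')$, define
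$$
w=1-|u|^2,\qquad B=\operatorname{curl}A,\qquad j=\langle iu,\nabla_Au\rangle,\qquad \mu=\operatorname{curl}(j+A),
$$
$$
F=\frac12\int_\Omega\rho^2|\nabla_Au|^2+\frac{\rho^4w^2}{2\varepsilon^2}+B^2,\qquad G=GL(v,\mathbf A)-GL(\rho,hA^0).
$$

**Theorem 1.** *There are $\varepsilon_0,K_0,\sigma,C>0$, depending only on $\Omega$ and $b$, such that if $\varepsilon<\varepsilon_0$ and $h\le H-K_0\log L$, every global minimizer of $GL$ satisfies*
$$
\big\|1-|u|\big\|_{L^\infty(\Omega)}^4+\|\mu\|_{L^1(\Omega)}+|G|+F\le C\varepsilon^{2\sigma}.
$$
*In particular it has no vortices.*

This contains the main theorem of Díaz-Vera and Román [DR, Theorem 1.1]. Under the same hypotheses, that theorem asserts that $\|1-|u|\|_{L^\infty}$, $\|\mu\|_{(C_0^{0,1})^*}$ and $|G|$ are $o(1)$. We also prove its converse, [DR, Theorem 1.2].

**Theorem 2.** *Assume $[\rho^2]_{C^{0,\alpha}(\Omega)}\le L^n$ for fixed $\alpha\in(0,1]$ and $n>0$. There is $K^0>0$ with the following property. For each fixed $N$, if $\varepsilon$ is small and $H+K^0\log L\le h\le L^N$, then every global minimizer has a vortex: there is a disc $D\Subset\Omega$ with $|u|\ge\frac12$ on $\partial D$ and $\deg(u,\partial D)\ne0$.*

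The separate results of [DR] on local minimizers in much stronger fields are not treated here.

### Previous work

For $a\equiv1$ the first critical field was determined by Serfaty [Se] and Sandier–Serfaty [SS1, SS2]. Particular classes of pinning terms were treated in [ASS, K, DS]. For general measurable $a$, the best result I know is that of [DR]. The recent three-dimensional work [DRY] still cites it for the planar case.

The proof in [DR] adapts to weighted energies the ball construction of Jerrard [J] and Sandier [Sa], in the refined form of [SS3]. After an a priori energy bound, it covers the vortex set by balls, which are grown and merged while their degrees, energies and weights are tracked. It then replaces $\mu$ by a sum of Dirac masses, using the Jacobian estimate ([JS]; [SS2, Theorem 6.1]).

### What is new

All of those steps are replaced by one inequality, Proposition 5, which is proved from scratch in Section 2. Inequalities of this type go back to Jerrard and Soner [JS], whose proof rests on a ball construction. To my knowledge, the proof by averaging over all circles is new. It needs no covering, no localization of vortices and no a priori energy bound. It also gives the power rate and the $L^1$ bound in Theorem 1.

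The argument needs only Hölder continuity of $\xi$. In contrast, [DR] uses a uniform Lipschitz bound on $\xi$, derived by taking $A^0$ to be divergence free. Since $\operatorname{div}A^0=-\nabla(\rho^{-2})\cdot\nabla^\perp\xi$, I could not justify that step for general $a$, and the bound is not used below.

The remaining ingredients are classical: the decoupling of Lassoued–Mironescu [LM], the energy splitting as in [SS2, DR], and the clearing-out argument of [BBH]. We include their short proofs.

### Quoted results

Besides textbook elliptic regularity, we use three linear estimates, all of which also appear in [DR].

* **(E1)** (Meyers [M].) There are $p\in(2,4]$ and $C$, depending only on $\Omega,b$, with the following property. If $1\le k\le1/b$ is measurable and $z\in H_0^1(\Omega)$ solves $-\operatorname{div}(k\nabla z)=f$, then $\|\nabla z\|_{L^p}\le C\|f\|_{L^\infty}$.
* **(E2)** ([SS2, Propositions 3.2, 3.3].) A gauge change $(v,\mathbf A)\mapsto(ve^{i\phi},\mathbf A+\nabla\phi)$ achieves $\operatorname{div}\mathbf A=0$ in $\Omega$ and $\mathbf A\cdot\nu=0$ on $\partial\Omega$. In this gauge $\|\mathbf A\|_{L^\infty}\le C\|\mathbf A\|_{H^2}\le C\|\operatorname{curl}\mathbf A\|_{H^1}$.
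* **(E3)** ([DS]; see also [DR, §2.2].) If $z\in H^2(\Omega)$ and $\partial_\nu z=0$ on $\partial\Omega$, then $\|\nabla z\|_{L^\infty}^2\le C(\|\Delta z\|_{L^\infty}+\|z\|_{L^\infty})\|z\|_{L^\infty}$.

## 2. Averaging over circles

Let $D(x,r)$ be the open disc with centre $x$ and radius $r$. Denote the circulation of a vector field $V$ around it by
$$
\Gamma_rV(x)=\oint_{\partial D(x,r)}V\cdot\tau .
$$
The first lemma is a Fourier version of the idea of decomposing a Coulomb energy over balls, due to Fefferman and de la Llave [FL]; see also [HS].

**Lemma 3.** *If $V:\mathbb R^2\to\mathbb R^2$ is bounded, Borel and compactly supported, then*
$$
\int_0^\infty\!\!\int_{\mathbb R^2}(\Gamma_rV)^2\,dx\,\frac{dr}{r^3}\le2\pi^2\int_{\mathbb R^2}|V|^2 .
$$

*Proof.* Let $\chi=\mathbf 1_{D(0,1)}$ and $\hat f(k)=\int e^{-ik\cdot x}f(x)\,dx$. By Stokes' formula, $\Gamma_rV=\mathbf 1_{D(0,r)}*\operatorname{curl}V$ as distributions. Hence
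$$
|\widehat{\Gamma_rV}(k)|\le r^2|\hat\chi(rk)|\,|k|\,|\hat V(k)| .
$$
Since $\hat\chi$ is radial, for every $k\neq0$ we have
$$
\int_0^\infty|\hat\chi(rk)|^2|k|^2\,r\,dr=\frac1{2\pi}\|\hat\chi\|_{L^2}^2=2\pi\|\chi\|_{L^2}^2=2\pi^2 .
$$
Multiply by $|\hat V(k)|^2$, integrate in $k$, and apply Plancherel's theorem. ∎

For the rest of this section, $0<\varepsilon<1$ and $(u,A)$ is any pair in $C^1(\overline\Omega)$ with $|u|\le1$. Put
$$
e=|\nabla_Au|^2+\varepsilon^{-2}w^2+B^2,\qquad E=\int_\Omega e .
$$
Direct differentiation (and mollification, for $C^1$ pairs) gives
$$
\mu=2\big\langle i(\partial_1-iA_1)u,\,(\partial_2-iA_2)u\big\rangle+wB,\qquad \nabla w=-2\langle u,\nabla_Au\rangle .
$$
Consequently
$$
|\mu|\le e,\qquad |j|\le|\nabla_Au|,\qquad 2w|\nabla_Au|\le\varepsilon e,\qquad |\nabla(w^2)|\le2\varepsilon e. \tag{3}
$$
For $D=D(x,r)\Subset\Omega$, define
$$
m=m_r(x)=\int_D\mu,\qquad T=T_r(x)=\varepsilon\int_{\partial D}e .
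$$
The next lemma says that $m$ is almost quantized. Its lower bound on $|u|$ is a form of [J, Lemma 2.3].

**Lemma 4.** *Let $r\ge\varepsilon$. If $T<\frac16$, then $|u|\ge\frac12$ on $\partial D$ and $|m-2\pi\deg(u,\partial D)|\le T$. For every value of $T$,*
$$
2\pi|m|\le m^2+12\pi^2\,T. \tag{4}
$$

*Proof.* Suppose $T<\frac16$. On $\partial D$, the mean of $w^2$ is at most $T$, and its total variation is at most $2T$ by (3). So $w^2\le3T<\frac12$ there, which gives $|u|\ge\frac12$.

Write $u=|u|e^{i\theta}$ locally near $\partial D$. On $\partial D$ we then have
$$
j+A=\nabla\theta-w(\nabla\theta-A),\qquad |\nabla\theta-A|\le2|\nabla_Au| .
$$
Stokes' formula and (3) give $|m-2\pi\deg(u,\partial D)|\le\int_{\partial D}2w|\nabla_Au|\le T$.

It follows that $\operatorname{dist}(m,2\pi\mathbb Z)\le6\pi T$ for every value of $T$, because this distance never exceeds $\pi$. Finally, every real number $m$ satisfies
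$$
|m|\,(2\pi-|m|)\le2\pi\operatorname{dist}(m,2\pi\mathbb Z).
$$
This proves (4). ∎

**Proposition 5.** *Let $\varphi:\mathbb R^2\to[0,1]$ be continuous and vanish outside $\Omega$. Let $\varepsilon\le\delta<R\le1$, and set*
$$
\ell=\log\frac R\delta,\qquad \omega=\sup_{|x-y|\le R}|\varphi(x)-\varphi(y)| .
$$
*Then, with an absolute constant $C$,*
$$
\ell\,\Big|\int_\Omega\varphi\mu\Big|\le\int_\Omega\varphi|j|^2+C\Big(\frac\varepsilon\delta+R+\ell\omega\Big)E. \tag{5}
$$

*Proof.* Let $\zeta=(\varphi-\omega)_+$. Then
$$
\zeta(x)\le\varphi(y)\le\zeta(x)+2\omega\qquad\text{whenever }|x-y|\le R. \tag{6}
$$
In particular, $D(x,R)\Subset\Omega$ whenever $\zeta(x)>0$. All integrals against $\zeta$ are taken over such $x$.

Let $0<r\le R$. By (6), the mean of $\zeta$ over $D(y,r)$ differs from $\varphi(y)$ by at most $2\omega$. Fubini's theorem and $|\mu|\le e$ therefore give
$$
\Big|\int\varphi\mu\Big|\le\frac1{\pi r^2}\int\zeta|m_r|\,dx+2\omega E,
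\qquad \int\zeta\,T_r\,dx\le2\pi r\varepsilon E. \tag{7}
$$
Insert (4) into (7), and integrate over $\delta<r<R$ with respect to $dr/r$:
$$
\ell\,\Big|\int\varphi\mu\Big|\le\frac1{2\pi^2}\int_\delta^R\!\!\int\zeta\,m_r^2\,dx\,\frac{dr}{r^3}+\Big(\frac{12\pi\varepsilon}\delta+2\ell\omega\Big)E. \tag{8}
$$

Extend $j$ and $B$ by zero. Then $m_r=\Gamma_rj+\Phi_r$, where $\Phi_r=\mathbf 1_{D(0,r)}*B$, and so
$$
m_r^2\le(1+R)(\Gamma_rj)^2+\frac2R\,\Phi_r^2 .
$$
Young's convolution inequality gives $\|\Phi_r\|_{L^2}^2\le\pi^2r^4E$. The second term thus contributes at most $RE/2$ to (8).

For the first term, fix $t>0$. By (6), $\Gamma_rj=\Gamma_r(j\mathbf 1_{\{\varphi>t\}})$ on $\{\zeta>t\}$. Lemma 3 gives
$$
\frac1{2\pi^2}\int_\delta^R\!\!\int_{\{\zeta>t\}}(\Gamma_rj)^2\,dx\,\frac{dr}{r^3}\le\int_{\{\varphi>t\}}|j|^2 .
$$
Integrating over $t>0$ shows that the first term contributes at most
$$
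(1+R)\int\varphi|j|^2\le\int\varphi|j|^2+RE
$$
to (8). This proves (5). ∎

## 3. Proof of Theorem 1

In this section constants depend only on $\Omega$ and $b$, and $\varepsilon$ is small.

**Step 1: bounds on $\xi$.** Let $p$ be as in (E1), and put $\sigma=1-2/p\in(0,\frac12]$. By (E1) and Morrey's inequality,
$$
\|\nabla\xi\|_{L^p}+[\xi]_{C^{0,\sigma}(\mathbb R^2)}\le C. \tag{9}
$$
Testing (2) with a fixed function in $C_c^\infty(\Omega)$ of integral $1$ gives $1\le C\|\xi\|_{H^1}$. Testing it with $\xi$ gives $\|\xi\|_{H^1}^2\le\int\xi\le|\Omega|\Psi$. Hence $\Psi\ge c_0>0$, and $H\le CL$.

**Step 2: splitting the energy.** For any configuration,
$$
|\nabla_{\mathbf A}(\rho u)|^2=\rho^2|\nabla_{\mathbf A}u|^2+|\nabla\rho|^2-\nabla\rho\cdot\nabla(\rho w),
$$
$$
(a-\rho^2|u|^2)^2=(a-\rho^2)^2+2(a-\rho^2)\rho^2w+\rho^4w^2 .
$$
In $GL$, the terms linear in $w$ cancel, by (1) tested with $\rho w$. Thus
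$$
GL(\rho u,\mathbf A)=E_0(\rho)+\frac12\int_\Omega\rho^2|\nabla_{\mathbf A}u|^2+\frac{\rho^4w^2}{2\varepsilon^2}+(\operatorname{curl}\mathbf A-h)^2. \tag{10}
$$
Equation (2) says that $\operatorname{curl}A^0=1-\xi$. Substituting $\mathbf A=A+hA^0$, we get
$$
\operatorname{curl}\mathbf A-h=B-h\xi,\qquad
\rho^2|\nabla_{\mathbf A}u|^2=\rho^2|\nabla_Au|^2+2h\,j\cdot\nabla^\perp\xi+h^2\rho^{-2}|\nabla\xi|^2|u|^2 .
$$
Since $\int j\cdot\nabla^\perp\xi=-\int\xi\operatorname{curl}j$, subtracting the value of (10) at $(u,A)=(1,0)$ yields
$$
G=F-h\int_\Omega\xi\mu-Q,\qquad Q=\frac{h^2}2\int_\Omega\rho^{-2}|\nabla\xi|^2\,w. \tag{11}
$$
If $|u|\le1$, then $0\le w^{1/\sigma}\le w^2$. In that case Hölder's inequality and (9) give
$$
0\le Q\le Ch^2\Big(\int_\Omega w^2\Big)^\sigma\le Ch^2(\varepsilon^2F)^\sigma. \tag{12}
$$

**Step 3: basic properties of minimizers.** Let $(v,\mathbf A)$ be a global minimizer, for any $h>0$. Then $G\le0$. Also $|u|\le1$, since otherwise replacing $u$ by $u/\max(1,|u|)$ would strictly decrease (10). Comparison with $(\rho,0)$ in (10) gives
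$$
\int_\Omega\rho^2|\nabla_{\mathbf A}u|^2+\frac{\rho^4w^2}{2\varepsilon^2}+(\operatorname{curl}\mathbf A-h)^2\le|\Omega|h^2. \tag{13}
$$
All our conclusions are gauge invariant, so we use the gauge (E2). The Euler–Lagrange equations then include
$$
\Delta v=2i\mathbf A\cdot\nabla v+|\mathbf A|^2v-\varepsilon^{-2}(a-|v|^2)v,\qquad
-\nabla^\perp\operatorname{curl}\mathbf A=\rho^2\langle iu,\nabla_{\mathbf A}u\rangle, \tag{14}
$$
with $\partial_\nu v=0$ on $\partial\Omega$. For fixed $\varepsilon$, elliptic regularity for (1), (2) and (14) shows that $\rho$, $A^0$, $v$ and $\mathbf A$ belong to $C^1(\overline\Omega)$. So Section 2 applies to $(u,A)$, and $E\le4F/b^2$.

**Step 4: the energy is small.** Apply Proposition 5 with
$$
\varphi=\xi,\qquad \delta=\varepsilon L,\qquad R=L^{-2/\sigma}.
$$
Then $\ell=L-(1+2/\sigma)\log L$, and $\omega\le CL^{-2}$ by (9). Since $\xi\le\Psi\rho^2$, we have $\int\xi|j|^2\le2\Psi F$. Therefore
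$$
\ell\,\Big|\int\xi\mu\Big|\le\Big(2\Psi+\frac CL\Big)F .
$$
Choose $K_0=(1+1/\sigma)/c_0$. For $h\le H-K_0\log L$ and small $\varepsilon$,
$$
h\Big(2\Psi+\frac CL\Big)\le L-\Big(2+\frac2\sigma\Big)\log L+C\le\ell-1 .
$$
Hence $h|\int\xi\mu|\le(1-1/\ell)F\le(1-1/L)F$. By (11) and (12),
$$
0\ge G\ge\frac FL-CL^2(\varepsilon^2F)^\sigma. \tag{15}
$$
It follows that
$$
F\le(CL^3\varepsilon^{2\sigma})^{1/(1-\sigma)}\le\varepsilon^{2\sigma}.
$$
Now (15) gives $|G|\le\varepsilon^{2\sigma}$, and (3) gives $\|\mu\|_{L^1}\le E\le C\varepsilon^{2\sigma}$.

**Step 5: the uniform bound.** By (13) and the second equation in (14), $\|\operatorname{curl}\mathbf A\|_{H^1}\le Ch$. So (E2) gives $\|\mathbf A\|_{L^\infty}\le Ch\le1/\varepsilon$. Applying (E3) to (1) and to the first equation in (14), we get
$$
\|\nabla\rho\|_{L^\infty}^2\le C\varepsilon^{-2},\qquad
\|\nabla v\|_{L^\infty}^2\le C\big(\varepsilon^{-1}\|\nabla v\|_{L^\infty}+\varepsilon^{-2}\big).
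$$
Thus $w=1-|v|^2/\rho^2$ satisfies $|\nabla w|\le C/\varepsilon$.

Let $M=\max w\in[0,1]$. Since $\Omega$ is smooth, $w\ge M/2$ on a subset of $\Omega$ of area at least $(\varepsilon M)^2/C$. Therefore
$$
\big\|1-|u|\big\|_{L^\infty}^4\le M^4\le C\varepsilon^{-2}\int_\Omega w^2\le CF\le C\varepsilon^{2\sigma}.
$$
This completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

Constants may now also depend on $\alpha$ and $n$. Steps 1–3 above remain valid.

**One vortex lowers the energy.** As in [DR], we place a vortex at a maximum point $x_0$ of $\xi/\rho^2$. We have $\xi(x_0)=\Psi\rho^2(x_0)\ge c_0b$. So $D(x_0,\varepsilon)\subset\Omega$ for small $\varepsilon$, by (9). Identifying $\mathbb R^2$ with $\mathbb C$, take
$$
u(x)=\frac{x-x_0}{\max(|x-x_0|,\varepsilon)},\qquad A=0 .
$$
Then $Q\ge0$ and $\mu=2\varepsilon^{-2}\mathbf 1_{D(x_0,\varepsilon)}$, so $\int\xi\mu\ge2\pi\xi(x_0)-C\varepsilon^\sigma$. Also
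$$
F\le C+\pi\int_\varepsilon^{\operatorname{diam}\Omega}\big(\rho^2(x_0)+\min(1,L^nr^\alpha)\big)\frac{dr}r\le\pi\rho^2(x_0)L+C\log L .
$$
Since $2\pi H\xi(x_0)=\pi\rho^2(x_0)L$, identity (11) gives
$$
G\le(C-2\pi c_0bK^0)\log L+CL^N\varepsilon^\sigma\le-1
$$
for a sufficiently large fixed $K^0$ and small $\varepsilon$. Hence every global minimizer has $G\le-1$.

**A minimizer without vortices cannot do so.** Let $(u,A)$ now come from a global minimizer. By (13) and (9), $F\le E\le Ch^2\le CL^{2N}$.

Suppose there is no disc as in Theorem 2, and consider any disc $D\Subset\Omega$ of radius at least $\varepsilon$. If $T<\frac16$, Lemma 4 gives $|m|\le T$. Otherwise $|m|\le E\le6ET$. In both cases
$$
|m|\le(1+6E)\,T .
$$
Apply (7) with $\varphi=\xi$ and $r=R=\sqrt\varepsilon$:
$$
\Big|\int\xi\mu\Big|\le2\sqrt\varepsilon\,(1+6E)E+C\varepsilon^{\sigma/2}E .
$$
Both $h$ and $E$ are bounded by powers of $L$. So $h\int\xi\mu=o(1)$, and $Q=o(1)$ by (12). Then (11) gives $G\ge-o(1)$, which contradicts $G\le-1$. ∎

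## References

[ASS] A. Aftalion, E. Sandier, S. Serfaty, *Pinning phenomena in the Ginzburg–Landau model of superconductivity*, J. Math. Pures Appl. 80 (2001).

[BBH] F. Bethuel, H. Brezis, F. Hélein, *Ginzburg–Landau Vortices*, Birkhäuser, 1994.

[DR] M. Díaz-Vera, C. Román, *On the Meissner state for type-II inhomogeneous superconductors*, arXiv:2410.22438.

[DRY] M. Díaz-Vera, C. Román, K. Yamamoto, *Clearing-out for the pinned three-dimensional Ginzburg–Landau model*, arXiv:2611.37912.

[DS] M. Dos Santos, *Magnetic Ginzburg–Landau energy with a periodic rapidly oscillating and diluted pinning term*, arXiv:1904.02381.

[FL] C. Fefferman, R. de la Llave, *Relativistic stability of matter I*, Rev. Mat. Iberoamericana 2 (1986).

[HS] C. Hainzl, R. Seiringer, *General decomposition of radial functions on $\mathbb R^n$ and applications to $N$-body quantum systems*, Lett. Math. Phys. 61 (2002).

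[J] R. L. Jerrard, *Lower bounds for generalized Ginzburg–Landau functionals*, SIAM J. Math. Anal. 30 (1999).

[JS] R. L. Jerrard, H. M. Soner, *The Jacobian and the Ginzburg–Landau energy*, Calc. Var. Partial Differential Equations 14 (2002).

[K] A. Kachmar, *Magnetic vortices for a Ginzburg–Landau type energy with discontinuous constraint*, ESAIM Control Optim. Calc. Var. 16 (2010).

[LM] L. Lassoued, P. Mironescu, *Ginzburg–Landau type energy with discontinuous constraint*, J. Anal. Math. 77 (1999).

[M] N. G. Meyers, *An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations*, Ann. Scuola Norm. Sup. Pisa 17 (1963).

[Sa] E. Sandier, *Lower bounds for the energy of unit vector fields and applications*, J. Funct. Anal. 152 (1998).

[Se] S. Serfaty, *Local minimizers for the Ginzburg–Landau energy near critical magnetic field, I*, Commun. Contemp. Math. 1 (1999).

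[SS1] E. Sandier, S. Serfaty, *Global minimizers for the Ginzburg–Landau functional below the first critical magnetic field*, Ann. Inst. H. Poincaré Anal. Non Linéaire 17 (2000).

[SS2] E. Sandier, S. Serfaty, *Vortices in the Magnetic Ginzburg–Landau Model*, Birkhäuser, 2007.

[SS3] E. Sandier, S. Serfaty, *Improved lower bounds for Ginzburg–Landau energies via mass displacement*, Anal. PDE 4 (2011).
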